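\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{epigraph}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}
\let\ge\geqslant
\let\le\leqslant
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\HH{\mathbb H}
\def\F{\mathbb F}
\def\M{\mathbb M}
\def\LL{\mathbb L}
\def\PP{\mathcal P}
\def\Rp#1{\mathbb{RP}^{#1}}
\def\Cp#1{\mathbb{CP}^{#1}}
\def\Hp#1{\mathbb{HP}^{#1}}
\def\discr{\operatorname{discr}}
\def\rk{\operatorname{rk}}
\def\id{\operatorname{id}}
\def\conj{\operatorname{conj}}
\def\lk{\operatorname{lk}}
\def\tr{\operatorname{tr}}
\def\Sq{\operatorname{Sq}}
\let\til\widetilde

\begin{document}
\renewcommand{\arraystretch}{1.2}
\title[Pointwise achirality and chirality of real cubics]
{Pointwise Achirality of Real Cubic Fourfolds and Chirality of Real Cubics in Higher Dimensions}
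\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finashin and Kharlamov proved that 57 of the 75 coarse deformation classes of real non-singular cubic fourfolds are achiral, and asked whether each of them contains a cubic symmetric in a hyperplane. We prove that it does. We then pass to higher dimensions, where the answers are different. The same statement is false for cubics in $P^n$ if $n$ is odd, $n\ge7$ and $n\ne11,13$. Moreover, for $n=13,17$ and for every odd $n\ge21$, we construct chiral cubics in $P^n$. Unlike chiral fourfolds, they are not even isotopic to their mirror images.
\end{abstract}

\maketitle
\setlength\epigraphwidth{.66\textwidth}
\epigraph{What can be more similar in every respect and in every part more alike to my hand and to my ear, than their images in a mirror?}{Immanuel Kant, \textit{Prolegomena}, \S13}

\section{Introduction}

\subsection{Achirality and mirror symmetric cubics}
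Two real non-singular cubic hypersurfaces in $P^n$ are \emph{pure deformation equivalent} if a path of real non-singular cubics connects them. They are \emph{coarse deformation equivalent} if such a path exists after a real projective transformation of one of them. For odd $n$, a coarse class consists either of one pure class or of two, exchanged by reflection in a hyperplane. It is called \emph{achiral} in the first case and \emph{chiral} in the second.

For cubic fourfolds $X\subset P^5$ the classification is due to S.~Finashin and V.~Kharlamov. They found 75 coarse classes in \cite{FK1}. The classes are distinguished by the rank $\rho$ of the conjugation-invariant part of the primitive lattice in $H^4(X;\Z)$, together with the rank $d$ and the parity of the 2-primary part of its discriminant. In \cite{FK2,FK3} they showed that 18 classes are chiral and 57 are achiral.

Their theorem joins a cubic of an achiral class to its mirror image by a path. One can ask for more. Let us call a real cubic \emph{mirror symmetric} if it is invariant under a real reflection in a hyperplane. Whether every achiral class of fourfolds contains such a cubic is the \emph{pointwise achirality} question of \cite[Section 5.2]{FK3}. Symmetric representatives are indicated there for achiral $M$- and $(M-1)$-cubics, and for four classes met by a pencil of $S_6$-invariant cubics.

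The method of \cite{FK2,FK3} rests on the period map of cubic fourfolds, and so is confined to $P^5$. Topology offers no evident substitute: by \cite[Section 5.1]{FK3}, the real locus of every non-singular cubic fourfold is isotopic to its mirror image. We know of no earlier example of a chiral cubic in $P^n$ with $n>5$.

\subsection{Main results}
The first theorem answers the pointwise achirality question in full.

\begin{theorem}\label{main}
For a coarse deformation class of real non-singular cubic fourfolds, the following conditions are equivalent.
\begin{enumerate}
\item The class is achiral.
\item The class contains a mirror symmetric cubic, that is, a cubic with a real equation $f_3(x_0,\dots,x_4)+x_5^2f_1(x_0,\dots,x_4)=0$.
\item Either $\rho+d\ge14$, or $4\le\rho=d\le6$, or $(\rho,d)=(8,4)$ and the parity is even.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (3) is the main theorem of \cite{FK3}. What is new is that all 57 achiral classes satisfy (2). This property is lost already in $P^7$.

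\begin{theorem}\label{failure}
For every odd $n\ge7$, $n\ne11,13$, there is an achiral class of real non-singular cubics in $P^n$ which contains no mirror symmetric cubic.
\end{theorem}

Chirality itself persists in high dimensions, and in a stronger form. We call a real hypersurface $X\subset P^n$, $n$ odd, \emph{topologically chiral} if no orientation-reversing homeomorphism of $\Rp n$ preserves its real locus $X_\R$. Then $X_\R$ is not isotopic to its mirror image, and in particular the class of $X$ is chiral.

\begin{theorem}\label{higher}
For $n=13$, for $n=17$, and for every odd $n\ge21$, there is a topologically chiral real non-singular cubic in $P^n$.
\end{theorem}

Thus chiral cubics exist in $P^n$ for all odd $n\ge5$, with the possible exceptions $n=7,9,11,15,19$. We have not been able to decide these five cases, nor the cases $n=11,13$ of Theorem \ref{failure}.

\subsection{Overview}
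Theorem \ref{main} is proved by lattice methods. R.~Laza, G.~Pearlstein and Z.~Zhang \cite{LPZ} showed that a reflection of a complex cubic fourfold gives rise to a lattice $E_6(2)$ of algebraic classes. We place this lattice compatibly with each achiral real structure. No fundamental polyhedra have to be computed. The passage from one class to another by adding a direct summand is modelled on \cite[Lemma 2.6.2]{FK3}.

Theorems \ref{failure} and \ref{higher} are topological. The part of the sphere where a cubic form is positive is Alexander dual to itself. We look for forms where a Steenrod operation connects the lowest cohomology class of this domain with the dual, highest one. Modulo 2 this excludes a mirror, and modulo 3 it forces chirality. The basic examples are modelled on E.~Cartan's isoparametric cubics \cite{Cartan}; for the relation of those cubics to quadratic maps between spheres, see \cite{Tkachev}.

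Section \ref{prelim} collects the results that we quote and gives a lattice criterion for a mirror. Theorem \ref{main} is proved in Section \ref{fourfolds}, and the other two theorems in Section \ref{high}, which is independent of the preceding sections. Section \ref{remarks} contains some complements.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
We follow the conventions of \cite{FK3}, and cite it by the numbering of the arXiv version. The lattices $A_n,D_n,E_n$ are positive definite, $U$ is the hyperbolic plane, $+$ is the orthogonal sum, and $\sigma_-$ is the negative index of inertia. For an even lattice $\LL$, the group $\discr\LL=\LL^*/\LL$ carries the form $q(x)=x^2\bmod2\Z$, and $\discr_p\LL$ is its $p$-primary part. A form on a group of period 2 is \emph{even} if its values are integers, and \emph{odd} otherwise. We use the standard description of even overlattices by isotropic subgroups of the discriminant \cite[Section 1.4]{Nikulin}.

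Put $u=\discr U(2)$ and $v=\discr D_4$. Non-degenerate even forms of period 2 are classified by the rank and the Arf invariant; in particular, $2u\cong2v$.

Throughout, $K=E_6(2)$. All squares in $K$ are divisible by 4, and $\discr_3K\cong\discr A_2$. The form $\discr_2K$ is $E_6/2E_6$ with $q(x)=x^2/2$. Since $E_6$ contains $3A_2$ with index 3,
\begin{equation}\label{discrK}
\discr_2K\cong3v\cong2u+v.
\end{equation}
The Weyl group $W(E_6)$ acts trivially on $\discr_3K$ and maps isomorphically onto the orthogonal group of $\discr_2K$ \cite[Ch.~VI, \S4, Exercise 2]{Bourbaki}.

\subsection{Deformation classes of cubic fourfolds}
For a non-singular cubic fourfold $X$, let $h(X)\in H^4(X;\Z)$ be the square of the hyperplane class. The pair $(H^4(X;\Z),h(X))$ is isomorphic to a fixed pair $(\M,h)$, and $\M^0=h^\perp\cong A_2+2U+2E_8$. An automorphism of $\M^0$ extends to an automorphism of $(\M,h)$ if it acts trivially on $\discr\M^0=\Z/3$. Any even lattice of signature $(20,2)$ with discriminant $\discr A_2$ is isomorphic to $\M^0$ \cite[Corollary 1.13.3]{Nikulin}.

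If $X$ is real, then $\conj^*$ acts trivially on $\discr\M^0$, and both of its eigenlattices $\M^0_\pm(X)\subset\M^0$ have $\sigma_-=1$. Let us call an even lattice $\LL$ \emph{admissible} if $\sigma_-(\LL)=1$ and $\discr\LL$ is the sum of $\discr A_2$ and a form of period 2. Its \emph{invariants} are $\rho=\rk\LL$, $d=\rk\discr_2\LL$, and the parity of $\discr_2\LL$.

\begin{theorem}[{\cite[2.2.1, 2.2.2, 1.2.1 and Table 1]{FK3}}]\label{FK}
The lattice $\M^0_+(X)$ is admissible, and its invariants determine the coarse deformation class of $X$. Admissible lattices with the same invariants are isomorphic. The achiral classes are those satisfying condition {\rm(3)} of Theorem \ref{main}, and they are listed in Table \ref{achiral}.\qed
\end{theorem}

\begin{table}[h]
\caption{The 57 achiral classes}\label{achiral}
\begin{tabular}{|c|c|l|c|}
\hline
&parity&$(\rho,d)$&number\\
\hline
I&odd&$(7+g+j,\,7-g+j)$,\quad $0\le g\le6$,\quad $0\le j\le4$&35\\
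\hline
II&odd&$(17,3),(18,2),(18,4),(19,1),(19,3),(20,2),(21,1)$&7\\
\hline
III&even&$(8,4),(8,6),(8,8),(12,2),(12,4),(12,6),(12,8),$&12\\
&&$(12,10),(16,2),(16,4),(20,0),(20,2)$&\\
\hline
IV&odd&$(4,4),(5,5),(6,6)$&3\\
\hline
\end{tabular}
\end{table}

\subsection{Periods}
We need the description of the image of the period map \cite{Laza,Looijenga} and the strong form of the Torelli theorem (\cite{Voisin}; see also \cite[Section 1.2]{Zheng}).

\begin{theorem}\label{periods}
{\rm(a)} Let $\omega\in\M^0\otimes\C$ satisfy $\omega^2=0$ and $\omega\bar\omega<0$, and assume that no vector of square $2$ or $6$ in $\M^0$ is orthogonal to $\omega$. Then there are a non-singular cubic fourfold $X$ and an isometry $H^4(X;\Z)\to\M$ taking $h(X)$ to $h$ and $H^{3,1}(X)$ to $\C\omega$.

{\rm(b)} For non-singular cubic fourfolds $X,X'$, every isometry $H^4(X';\Z)\to H^4(X;\Z)$ which respects the classes $h$ and the lines $H^{3,1}$ is induced by a unique projective isomorphism $X\to X'$.\qed
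\end{theorem}

\subsection{Lattice criterion for a mirror}
The next statement is a real version of the characterization given in \cite{LPZ}.

\begin{proposition}\label{criterion}
Let $c$ and $\psi$ be commuting involutions of $\M^0$ such that:
\begin{enumerate}
\item $c$ acts trivially on $\discr\M^0$, and both its eigenlattices have $\sigma_-=1$;
\item $\psi$ acts as $-\id$ on $\discr\M^0$, and its $(-1)$-eigenlattice is isomorphic to $K$.
\end{enumerate}
Then there is a mirror symmetric real non-singular cubic fourfold for which the action of $\conj^*$ on the primitive lattice is isomorphic to $c$.
\end{proposition}

\begin{proof}
Identify the $(-1)$-eigenlattice of $\psi$ with $K$. Extend $c$ and $\sigma=-\psi$ to $\M$ so that they fix $h$.

Let $T_\pm$ be the eigenspaces of $c$ in $K^\perp\otimes\R\subset\M^0\otimes\R$. Since $K$ is positive definite and $c$-invariant, each of them contains negative vectors. Choose $\omega_\pm\in T_\pm$ of square $-1$, orthogonal to no non-zero rational vector of $T_\pm$, and put $\omega=\omega_++i\omega_-$. The vectors of $\M^0$ orthogonal to $\omega$ are exactly those of $K$, and none of them has square 2 or 6. So Theorem \ref{periods}(a) provides a cubic $X=\{f=0\}$ with period $\omega$. Note that $c\omega=\bar\omega$ and $\sigma\omega=-\omega$.

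Let $\kappa:X\to\overline X$ be the coordinatewise conjugation onto the conjugate cubic. By Theorem \ref{periods}(b), the isometry $c\kappa^*$ is induced by a projective isomorphism $\varphi:X\to\overline X$. Then $s=\kappa^{-1}\varphi$ is an anti-holomorphic transformation of $P^5$ which preserves $X$ and induces $c$. By uniqueness, $s^2=\id$. Lift $s$ to an anti-linear map of $\C^6$ with square $\varepsilon\id$, $\varepsilon=\pm1$. The lift acts on the line $\C f$ anti-linearly with square $\varepsilon^3$, so $\varepsilon=1$. Hence, in suitable coordinates, $X$ is real and $s=\conj$.

In the same way, $\sigma$ is induced by a projective involution $\tau$ of $X$, and $\tau$ commutes with $s$. The eigenspaces of $\sigma$ in $\M$ have ranks 7 and 16, so the Lefschetz number of $\tau$ is $4+7-16=-5$.

Lift $\tau$ to a linear involution of $\C^6$. Since $f$ has odd degree, the sign of the lift can be chosen so that it preserves $f$. Let $k$ be the dimension of its $(-1)$-eigenspace. The form $f$ vanishes on this eigenspace, so $X$ contains $P^{k-1}$ and $1\le k\le3$. The fixed locus of $\tau$ in $X$ is the disjoint union of $P^{k-1}$ and a non-singular cubic of dimension $4-k$. For $k=1,2,3$ its Euler characteristic is $1-6$, $2+9$, $3+0$, respectively. Therefore $k=1$, and $\tau$ is a reflection. Its fixed hyperplane and its isolated fixed point are $s$-invariant, so the reflection is real.
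\end{proof}

\section{Cubic Fourfolds and Proof of Theorem \ref{main}}\label{fourfolds}

\subsection{Gluing with $E_6(2)$}
Let $T$ be an even lattice with $\sigma_-(T)=1$ and with discriminant of period 2. Let $H\subset\discr T$ be a subgroup which admits an isometric embedding $\iota:H\to\discr_2K$. The graph $\Gamma$ of $\iota$ is isotropic in $\discr(K+T)$, because $\discr_2K$ is even. It defines an even overlattice $\LL\supset K+T$ in which $K$ is primitive.

\begin{lemma}\label{gluing}
The lattice $\LL$ is admissible. It has the parity of $\discr T$, and
$$\rho=6+\rk T,\qquad d=6+\rk\discr T-2\rk H.$$
A coarse deformation class with these invariants contains a mirror symmetric cubic.
\end{lemma}

\begin{proof}
We have $\discr_3\LL=\discr_3K$ and $\discr_2\LL=\Gamma^\perp/\Gamma$, where the complement is taken in $\discr_2K+\discr T$. This gives admissibility and the values of $\rho$ and $d$. If $\discr T$ is even, so is $\discr_2\LL$. Otherwise, take $z\in\discr T$ with non-integer $q(z)$. Since $\discr_2K$ is non-degenerate and $\iota$ is injective, there is $y\in\discr_2K$ with $(y,z)\in\Gamma^\perp$. The square of $(y,z)$ is not an integer, so $\discr_2\LL$ is odd.

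Let $X$ be a real cubic with the same invariants. By Theorem \ref{FK} we may identify $\M^0_+(X)$ with $\LL$. The involution equal to $-\id$ on $K$ and to $\id$ on $T$ acts trivially on $\discr_2(K+T)$. So it preserves $\LL$, and acts trivially on $\discr_2\LL$ and as $-\id$ on $\discr_3\LL$. The index of $\M^0_+(X)+\M^0_-(X)$ in $\M^0$ is a power of 2. Hence, extending the involution by the identity of $\M^0_-(X)$, we get an involution $\psi$ of $\M^0$. The pair $(\conj^*,\psi)$ satisfies the hypotheses of Proposition \ref{criterion}. The resulting cubic lies in the class of $X$ by Theorem \ref{FK}.
\end{proof}

\subsection{Classes with $\rho\ge7$}
For a lattice $S$ with discriminant of period 2, let $\discr^0S\subset\discr S$ be the subgroup on which $q$ takes integer values. Table \ref{base} lists the pairs $(T,H)$ from which we start.

\begin{table}[h]
\caption{Initial gluing data}\label{base}
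\begin{tabular}{|c|l|l|c|c|}
\hline
&$T$&$H$&$(\rho,d)$&parity\\
\hline
1&$-A_1+gA_1$,\ \ $0\le g\le6$&$\discr^0T$&$(7+g,7-g)$&odd\\
2&$U+jD_4$,\ \ $0\le j\le3$&$\discr T$&$(8+4j,6-2j)$&even\\
3&$U(2)+jD_4$,\ \ $j=0,1$&$\discr T$&$(8+4j,4-2j)$&even\\
4&$U(2)$&$0$&$(8,8)$&even\\
5&$-A_1+3D_4$&$\discr(3D_4)$&$(19,1)$&odd\\
6&$-A_1+2D_4+3A_1$&$\discr(2D_4)+\discr^0(3A_1)$&$(18,2)$&odd\\
\hline
\end{tabular}
\end{table}

\begin{proposition}\label{large}
Each class in rows {\rm I, II, III} of Table \ref{achiral} contains a mirror symmetric cubic.
\end{proposition}

\begin{proof}
We first check that every $H$ in Table \ref{base} embeds into $\discr_2K$. In rows 2--6 the form on $H$ is $jv$, $u+jv$, $0$, $3v$, $3v$, respectively; note that $\discr^0(3A_1)\cong v$. So \eqref{discrK} applies.

In row 1 the group $H$ consists of the vectors of even weight in $(\Z/2)^{g+1}$ and has rank $g$. It embeds into the corresponding group for $g=6$. There the form is non-degenerate, because the length 7 is odd. It vanishes on $\binom60+\binom64+\binom61+\binom65=28$ elements, as does $3v$. So the two forms have the same Arf invariant and are isomorphic.

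The last two columns of Table \ref{base} now follow from Lemma \ref{gluing}. We may also add $A_1$, $D_4$ or $E_8$ to $T$ without changing $H$. This adds $(1,1)$, $(4,2)$ or $(8,0)$ to $(\rho,d)$. The first operation makes the parity odd, and the other two preserve it. All the required classes are obtained as follows.
\begin{itemize}
\item Row I comes from row 1 by adding $jA_1$, $0\le j\le4$.
\item In row II, the classes $(18,2)$ and $(19,1)$ are in Table \ref{base}. Adding $A_1$ to them gives $(19,3)$ and $(20,2)$. Adding $A_1$ or $2A_1$ to the even class $(16,2)$ gives $(17,3)$ and $(18,4)$. Adding $A_1$ to the even class $(20,0)$ gives $(21,1)$.
\item In row III, seven classes are in rows 2--4 of Table \ref{base}. Adding $D_4$ to $(8,4)$, $(8,6)$, $(8,8)$, $(12,2)$ gives $(12,6)$, $(12,8)$, $(12,10)$, $(16,4)$. Adding $E_8$ to $(12,2)$ gives $(20,2)$.\qedhere
\end{itemize}
\end{proof}

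\subsection{The three remaining classes}
If $\rho\le6$, the hyperbolic lattice $\M^0_+$ cannot contain $K$. So the conjugation has to act on $K$ non-trivially.

\begin{proposition}\label{small}
Each class in row {\rm IV} of Table \ref{achiral} contains a mirror symmetric cubic.
\end{proposition}

\begin{proof}
The lattice $T=U(2)+U(2)+D_4+E_8$ has signature $(14,2)$ and discriminant $2u+v$. Glue it to $K$ along an isomorphism $\discr T\cong\discr_2K$. The result is an even lattice of signature $(20,2)$ with discriminant $\discr A_2$, and we identify it with $\M^0$. Let $\psi$ be equal to $-\id$ on $K$ and to $\id$ on $T$. It satisfies condition (2) of Proposition \ref{criterion}.

Fix $j\in\{0,1,2\}$ and $j$ orthogonal roots in $E_8$. Let $t$ be the involution of $T$ which interchanges the two copies of $U(2)$, is $-\id$ on $D_4$, and on $E_8$ is minus the product of the reflections in the chosen roots. Both eigenlattices of $t$ have $\sigma_-=1$, and the invariant one has rank $2+j$. The action of $t$ on $\discr T\cong\discr_2K$ is induced by a unique involution $w\in W(E_6)$. Then $c=(w,t)$ preserves $\M^0$, commutes with $\psi$, and satisfies condition (1) of Proposition \ref{criterion}.

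It remains to find $w$. The image of $t-\id$ in $\discr T$ is the diagonal of $u+u$. It is non-zero, and $q$ vanishes on it. An involution in $W(E_6)$ is a product of reflections in orthogonal roots $r_1,\dots,r_k$ with $k\le4$, and for $k\le3$ these can be taken to be simple roots \cite{Carter}. In the latter case there is $x\in E_6$ with $xr_1=3$ and $xr_i=0$ for $i>1$. Then $wx-x\equiv r_1\bmod2E_6$, whereas $q(r_1)=1$. Hence $k=4$, and the invariant lattice of $c$ has rank $(6-4)+(2+j)=4+j$.

Proposition \ref{criterion} thus gives mirror symmetric cubics with $\rho=4,5,6$. They are achiral, and by Table \ref{achiral} there is only one achiral class for each of these values of $\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
A cubic invariant under $x_5\mapsto-x_5$ has an equation which is even or odd in $x_5$. An odd equation is reducible, so a non-singular mirror symmetric cubic has the form given in (2). Clearly (2) implies (1). Conditions (1) and (3) are equivalent by Theorem \ref{FK}, and they imply (2) by Propositions \ref{large} and \ref{small}.\qed

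\section{Higher Dimensions and Proofs of Theorems \ref{failure} and \ref{higher}}\label{high}

\subsection{Regular forms and the linking pairing}\label{regular}
A real cubic form $f$ in $N=n+1$ variables is \emph{regular} if its gradient does not vanish on $\R^N\smallsetminus0$. Put
$$C_f=\{f>0\}\subset\R^N,\qquad A_f=C_f\cap S^n.$$
These two spaces are homotopy equivalent. Regular forms constitute an open set. Along a path of regular forms, $A_f$ changes by an ambient isotopy which commutes with the antipodal map.

A regular form may have imaginary singular points. Being singular at a given imaginary point and at its conjugate imposes $2N$ independent real conditions on a cubic, while the point depends on $2N-2$ real parameters. So such forms make up a semi-algebraic set of codimension at least 2. Consequently, all the non-singular cubics sufficiently close to a regular form $f$ belong to a single pure deformation class. We call it the \emph{class of $f$}.

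The complement of the closure of $A_f$ in $S^n$ is the antipodal domain $-A_f$. By Alexander duality, for every prime $p$ the pairing
\begin{equation}\label{pairing}
\lambda:\til H_i(A_f;\F_p)\times\til H_{n-1-i}(A_f;\F_p)\to\F_p,\qquad\lambda(\xi,\eta)=\lk(\xi,\theta_*\eta),
\end{equation}
where $\theta$ is the antipodal map, is non-degenerate.

Let $p=2$ or $3$. We say that a regular form $f$ is \emph{tied modulo $p$} if the following conditions hold:
\begin{itemize}
\item the lowest and the highest non-zero groups in $\til H^*(A_f;\F_p)$ are one-dimensional and have distinct degrees $a<a'$;
\item the first group is mapped onto the second by $\Sq^{a'-a}$ if $p=2$, and by the reduced power $\PP^{(a'-a)/4}$ if $p=3$.
\end{itemize}
By \eqref{pairing}, we then have $a+a'=n-1$, and $\lambda\ne0$ on $H_a\times H_{a'}$. Also $a>0$, so $A_f$ is connected. The property depends only on the homotopy type of $A_f$, and so is shared by all cubics of a coarse deformation class.

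\subsection{Two obstructions}

\begin{proposition}\label{mod3}
If $n$ is odd and $f$ is tied modulo $3$, then the cubic $f=0$ is topologically chiral.
\end{proposition}

\begin{proof}
Suppose that an orientation-reversing homeomorphism of $\Rp n$ preserves the real locus. Its lift $\varphi:S^n\to S^n$ commutes with $\theta$ and permutes the two components $\pm A_f$ of $\{f\ne0\}$. As $n$ is odd, $\theta$ preserves the orientation. So, composing with $\theta$ if needed, we may assume that $\varphi(A_f)=A_f$. Since $\varphi$ reverses the orientation, it takes $\lambda$ to $-\lambda$.

On the other hand, $\varphi^*$ commutes with the reduced powers. It therefore acts on $H^a(A_f;\F_3)$ and $H^{a'}(A_f;\F_3)$ by the same scalar $\pm1$, and so does $\varphi_*$ on the dual groups. Thus $\varphi$ preserves $\lambda$ on $H_a\times H_{a'}$. This contradicts $\lambda\ne0$.
\end{proof}

\begin{proposition}\label{mod2}
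The equation of a non-singular mirror symmetric cubic in $P^n$, $n\ge2$, is not tied modulo $2$.
\end{proposition}

\begin{proof}
The equation is $f=f_3(x)+y^2l(x)$, where $l$ is a non-zero linear form. Cover $C=C_f$ by the manifolds with corners
$$P=C\cap\{y\ge0\},\qquad Q=C\cap\{l\ge0\},\qquad R=C\cap\{y\le0,\ l\le0\}.$$
On $R$, shrinking $y$ to zero does not decrease $f$. This deformation retracts both $R$ and $R\cap(P\cup Q)$ onto $R\cap\{y=0\}$. By excision, $H_*(C,P\cup Q)=0$.

The intersection $P\cap Q$ is contractible, since its interior $\{l>0,\ y>0,\ y^2>-f_3/l\}$ is a bundle of open rays over a half-space. The Mayer--Vietoris sequence now shows that restriction is an isomorphism
$$\til H^*(C;\F_2)\cong\til H^*(P;\F_2)\oplus\til H^*(Q;\F_2).$$

Assume that $f$ is tied modulo 2. The splitting commutes with the Steenrod squares, so the one-dimensional groups $H^a$ and $H^{a'}$ lie in the same summand. Therefore the generators $\xi\in H_a(A_f;\F_2)$ and $\eta\in H_{a'}(A_f;\F_2)$ are represented by cycles in one and the same open hemisphere, $\{y>0\}$ or $\{l>0\}$. Then $\xi$ and $\theta_*\eta$ bound in opposite open hemispheres, and $\lambda(\xi,\eta)=0$. This is a contradiction.
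\end{proof}

\subsection{Sums of forms and quadratic maps}
We write $f\oplus g$ for the form $f(x)+g(y)$ in two disjoint sets of variables. The following lemma rests on the real version of the Sebastiani--Thom join formula \cite{ST}.

\begin{lemma}\label{sum}
If $f$ and $g$ are tied modulo $p$, then so is $f\oplus g$.
\end{lemma}

\begin{proof}
The sum is regular. The cone $C_{f\oplus g}$ is the union of its open subsets $\{f(x)>0\}$ and $\{g(y)>0\}$, whose intersection is $C_f\times C_g$. Shrinking $y$ to zero retracts the first subset onto $C_f$, and shrinking $x$ retracts the second onto $C_g$. On the intersection these retractions are the two projections. So $A_{f\oplus g}$ is homotopy equivalent to the join $A_f*A_g$.

Up to a shift by 1, the reduced cohomology of the join is the tensor product of those of the factors. Its lowest and highest groups are the products of the lowest and of the highest groups. Apply the Cartan formula to the product of the lowest classes. In the top degree only one term survives, the product of the highest classes.
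\end{proof}

Let $\phi:\R^b\to\R^{m+1}$ be a homogeneous quadratic map which vanishes only at the origin. Consider the cubic form in $b+m+2$ variables
$$F_\phi(t,y,x)=t^3-t|y|^2+y\cdot\phi(x),\qquad t\in\R,\quad y\in\R^{m+1},\quad x\in\R^b.$$

\begin{lemma}\label{cone}
The form $F_\phi$ is regular, and $A_{F_\phi}$ is homotopy equivalent to the mapping cone of $\phi/|\phi|:S^{b-1}\to S^m$.
\end{lemma}

\begin{proof}
At a critical point we have $3t^2=|y|^2$ and $\phi(x)=2ty$. Euler's formula in $x$ gives $y\cdot\phi(x)=0$, so $t|y|^2=0$. Hence $t=0$, $y=0$ and $\phi(x)=0$, which forces $x=0$.

Put $z=\phi(x)-2ty$. For $t\ne0$ we can use $(t,z,x)$ as coordinates, and
$$4tF_\phi=4t^4+|\phi(x)|^2-|z|^2.$$
Cut $C_{F_\phi}$ along $C_0=C_{F_\phi}\cap\{t=0\}$ into two manifolds with boundary, $C_+$ where $t\ge0$ and $C_-$ where $t\le0$.

The interior of $C_+$ is given by $t>0$, $|z|^2<4t^4+|\phi(x)|^2$, so $C_+$ is contractible. The interior of $C_-$ is given by $t<0$, $|z|^2>4t^4+|\phi(x)|^2$. Finally, $C_0=\{y\cdot\phi(x)>0\}$ is a bundle of half-spaces over $\R^b\smallsetminus0$, and $z=\phi(x)\ne0$ on it. So $z/|z|:C_-\to S^m$ is well defined and is a homotopy equivalence. Its restriction to $C_0\simeq S^{b-1}$ is $\phi/|\phi|$.
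\end{proof}

Take for $\phi$ the Hopf map $(x_1,x_2)\mapsto(|x_1|^2-|x_2|^2,\,2x_1\bar x_2)$ over $\R$, $\C$ or $\HH$. We obtain forms $F_5$, $F_8$, $F_{14}$ in 5, 8 and 14 variables, with
$$A_{F_5}\simeq\Rp2,\qquad A_{F_8}\simeq\Cp2,\qquad A_{F_{14}}\simeq\Hp2.$$
All three are tied modulo 2, by $\Sq^1$, $\Sq^2$ and $\Sq^4$, respectively.

\begin{proposition}\label{series}
For every $j\ge0$ there is a form in $14+4j$ variables which is tied modulo $3$, with $a'-a=4$.
\end{proposition}

\begin{proof}
Let $\nu:\R^8\to\R^5$ be the quaternionic Hopf map, and put
$$\phi:\R^8\oplus\C^j\to\R^5\oplus\C^j,\qquad\phi(x,z_1,\dots,z_j)=(\nu(x),z_1^2,\dots,z_j^2).$$
This map vanishes only at the origin, and $F_\phi$ has $(8+2j)+(4+2j)+2=14+4j$ variables. On spheres, $\phi$ gives the join of $\nu$ with $j$ maps $S^1\to S^1$ of degree 2. This join is the composition of a self-map of $S^{7+2j}$ of degree $2^j$ with the suspension $\Sigma^{2j}\nu$.

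By Lemma \ref{cone}, there is then a map $A_{F_\phi}\to\Sigma^{2j}\Hp2$ of degree 1 on the bottom cell and of degree $2^j$ on the top cell. It is an isomorphism in cohomology modulo 3. It remains to recall that $\PP^1:H^4(\Hp2;\F_3)\to H^8(\Hp2;\F_3)$ is non-zero.
\end{proof}

\subsection{A form in 24 variables}
Sums of the forms just constructed never have 24 variables. This dimension is supplied by Hermitian matrices.

\begin{proposition}\label{hermitian}
The form $f(M)=\tr M^3$ on the $24$-dimensional space of traceless Hermitian $5\times5$ matrices is tied modulo $3$.
\end{proposition}

\begin{proof}
At a critical point $M^2$ is scalar, so the five eigenvalues of $M$ have the same absolute value. Their sum is zero, hence $M=0$. Thus $f$ is regular.

Let $\mu_1\ge\dots\ge\mu_5$ be the eigenvalues of $M$, and let $\Pi_i$ be the orthogonal projector onto the span of the first $i$ eigenvectors. Then
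$$M=\sum_{i=1}^4c_i\Omega_i,\qquad c_i=\tfrac15(\mu_i-\mu_{i+1})\ge0,\qquad\Omega_i=5\Pi_i-i\cdot\id.$$
Each term $c_i\Omega_i$ is a well-defined continuous function of $M$. For $i\le j\le k$, a direct calculation gives
$$\tr(\Omega_i\Omega_j\Omega_k)=5i(5-2j)(5-k),$$
which is positive for $j\le2$ and negative for $j\ge3$. Put $M'=c_1\Omega_1+c_2\Omega_2$ and $M''=M-M'$. Then
$$f(M'+sM'')=\alpha_0+\alpha_1s-\alpha_2s^2-\alpha_3s^3,$$
where all $\alpha_i\ge0$, and $\alpha_0>0$ unless $M'=0$. If $f(M)>0$, then $M'\ne0$. Moreover, $s^{-2}f(M'+sM'')$ decreases in $s>0$, so $f(M'+sM'')>0$ for all $s\in[0,1]$. Hence $C_f$ deformation retracts onto $\{M''=0,\ M'\ne0\}$.

Normalizing by $c_1+c_2=1$, we see that $A_f$ is homotopy equivalent to the double mapping cylinder of the projections
$$\Cp4\longleftarrow Fl\longrightarrow Gr(2,5),$$
where $Fl$ is the manifold of flags $L_1\subset L_2\subset\C^5$ with $\dim L_i=i$. The three manifolds have real dimensions 8, 14 and 12. With coefficients in $\F_3$, it follows that $H^i(A_f)=0$ for $i>15$, and that the Mayer--Vietoris coboundary $\delta:H^{14}(Fl)\to H^{15}(A_f)$ is an isomorphism. By \eqref{pairing} with $n=23$, the lowest non-zero reduced group is $H^7(A_f)$, and it is one-dimensional.

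Let $x$ and $y$ be the first Chern classes of $L_1$ and $L_2/L_1$. Then $x^5=0$, and $x^4y^3$ generates $H^{14}(Fl)$, because $Fl$ is a $\Cp3$-bundle over $\Cp4$. The total reduced power of $x^2y$ is $(x+x^3)^2(y+y^3)$, so
$$\PP^2(x^2y)=x^6y+2x^4y^3=2x^4y^3\ne0.$$
Since $\delta$ commutes with $\PP^2$, this operation is non-zero on $\delta(x^2y)\in H^7(A_f)$.
\end{proof}

\subsection{Proof of Theorem \ref{higher}}
Proposition \ref{series} gives forms tied modulo 3 for all $N\equiv2\bmod4$, $N\ge14$. By Lemma \ref{sum}, sums of two such forms cover all $N\equiv0\bmod4$, $N\ge28$. Proposition \ref{hermitian} covers $N=24$. Together these are $N=14$, $N=18$, and all even $N\ge22$. A non-singular cubic in the class of such a form is also tied modulo 3, so it is topologically chiral by Proposition \ref{mod3}.\qed

\subsection{Proof of Theorem \ref{failure}}
The form $F_8$ is invariant under the simultaneous conjugation of its three complex variables, namely $x_1$, $x_2$ and the complex component of $y\in\R\oplus\C$. The form $F_5\oplus F_5$ is invariant under the exchange of the summands. Both transformations have determinant $-1$.

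Let $f$ be a sum of copies of $F_8$, $F_5\oplus F_5$ and $F_{14}$, with at least one summand of the first two kinds. The number of variables can be $8$, $10$, $16=8+8$, $18=8+10$, $20=10+10$, $22=8+14$, and then, by adding copies of $F_8$, any larger even number. This accounts for all the values of $n=N-1$ in the statement.

By construction, $f\circ g=f$ for some linear map $g$ with $\det g<0$. If $f'$ is non-singular and close to $f$, then $f'\circ g$ is close to $f$ too. By Section \ref{regular}, they are pure deformation equivalent. Since $g$ can be joined to a reflection in $GL(N,\R)$, the class of $f$ is achiral.

By Lemma \ref{sum}, the form $f$ is tied modulo 2, and hence so is the equation of every cubic in its class. By Proposition \ref{mod2}, none of these cubics is mirror symmetric.\qed

\section{Concluding Remarks}\label{remarks}

\subsection{The border between chiral and achiral fourfolds}
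Proposition \ref{large} gives a proof of achirality for 54 of the 57 classes which does not use Vinberg's algorithm. It also accounts for the position of the border in Theorem \ref{main}. In Lemma \ref{gluing} we have $\rk H\le\rk\discr T\le\rk T=\rho-6$, and therefore $\rho+d\ge12$. Equality requires $H=\discr T$ and $\rk\discr T=\rk T\le6$. Then $\discr T$ is even, so $T$ is obtained from an even unimodular lattice by doubling the form, and $T=U(2)$. This is exactly the exceptional even class $(8,4)$. In all other cases $\rho+d\ge14$.

\subsection{More chiral hypersurfaces}
A sum of $r$ forms from Proposition \ref{series} has $a'-a=4r$, so different values of $r$ give different coarse classes. For even $N$, every $r\ge1$ with $14r\le N$ and $r\equiv N/2\bmod2$ occurs. Hence, for odd $n$, there are at least $\lfloor(n+1)/28\rfloor$ chiral classes of cubics in $P^n$.

Multiplying a cubic form by a power of a positive definite quadratic form does not change its real locus. After a small perturbation, Theorem \ref{higher} thus gives topologically chiral non-singular hypersurfaces of every odd degree $\ge3$ in the same projective spaces.

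\subsection{The remaining dimensions}
It is natural to expect chiral cubics in $P^n$ for every odd $n\ge5$. We found no form tied modulo 3 for $n=7,9,11,15,19$. As the case $n=5$ shows, chirality in these dimensions need not be visible in the topology of the real locus.

\end{document}
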